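\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\oo}{\overline\Omega}
\newcommand{\oQ}{\overline Q}
\newcommand{\into}{\int_\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title{A two-point maximum principle for transport and planning problems with entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Porretta's theorem on the planning problem with an entropy cost in a convex domain: positive Lipschitz marginals are joined by a unique classical solution, whose density satisfies global and local $L^p$ bounds. The Bernstein method is replaced by a two-point maximum principle. Its barrier is built from solutions of the Hamilton--Jacobi equation, which keeps the density away from zero at the contact points. The argument uses no third derivatives, and no second derivatives at the initial and final times. Existence can therefore be obtained by minimizing a uniformly convex functional, without penalizing the problem or smoothing the data. All the density bounds follow from one application of Nash's inequality, iterated over the exponent.
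\end{abstract}

\tableofcontents

\section{Introduction}

In the dynamic formulation of optimal transport \cite{BB}, two probability densities $m_0,m_1$ are joined by a curve of least kinetic energy. This note concerns the problem in which the curve also pays for entropy, congestion and potential energy. Given a bounded convex domain $\Omega\subset\R^d$ and $Q=(0,T)\times\Omega$, the problem is
\begin{equation}\label{var}
\min\int_0^T\!\!\into\big[mL(v)+G(m)+Vm\big]\,dxdt,\qquad
\begin{cases} m_t-\dive(mv)=0&\text{in }Q,\\ mv\cdot\nu=0&\text{on }(0,T)\times\partial\Omega,\\ m(0)=m_0,\ m(T)=m_1.\end{cases}
\end{equation}
Here $\nu$ is the outer normal, $L$ is the Fenchel conjugate of a Hamiltonian $H$, and
\[
G'(r)=g(r):=f(r)+\vep\log r
\]
with $f$ nondecreasing and $\vep>0$. The optimality conditions form the mean-field planning system
\begin{equation}\label{sys}
\begin{cases}
-u_t+H(Du)=g(m)+V(x)&\text{in }Q,\\
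m_t-\dive(mH_p(Du))=0&\text{in }Q,\\
H_p(Du)\cdot\nu=0&\text{on }(0,T)\times\partial\Omega,\\
m(0)=m_0,\quad m(T)=m_1&\text{in }\Omega.
\end{cases}
\end{equation}
P.-L. Lions \cite{Lions} observed that eliminating $m$ leaves an elliptic problem in space and time. With $\cD=(\partial_t,D)$, it reads
\begin{equation}\label{ell}
\begin{cases}
-\tr(\cA\,\cD^2u)+DV\cdot H_p(Du)=0&\text{in }Q,\\
H_p(Du)\cdot\nu=0&\text{on }(0,T)\times\partial\Omega,\\
-u_t+H(Du)=g(m_0)+V&\text{at }t=0,\\
-u_t+H(Du)=g(m_1)+V&\text{at }t=T,
\end{cases}
\end{equation}
where $m=g^{-1}(-u_t+H(Du)-V)$ and
\begin{equation}\label{matrix}
\cA=(1,-H_p)\otimes(1,-H_p)+\chi(m)\begin{pmatrix}0&0\\0&H_{pp}\end{pmatrix},\qquad \chi(r):=rg'(r)\ge\vep .
\end{equation}
Our purpose is to give a simpler proof of the following result of A. Porretta \cite[Theorem 1.3]{Po}.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded convex domain of class $C^3$, let $\gamma\in(0,1]$ and $V\in C^{1,\gamma}(\oo)$, and let $f\in C^2(0,\infty)$ be nondecreasing. Let $H\in C^{2,\gamma}_{\rm loc}(\R^d)$ be radial, with
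\begin{equation}\label{Hpp}
\alpha_HI\le H_{pp}\le\beta_HI\qquad\text{for some }\alpha_H,\beta_H>0.
\end{equation}
Let $m_0,m_1\in W^{1,\infty}(\Omega)$ be probability densities, positive in $\oo$.

\smallskip
\noindent{\rm(i)} System \eqref{sys} has a unique classical solution $(u,m)$ with $\into u(T)m_1=0$. For some $\alpha\in(0,1)$,
\[
u\in C^{2,\alpha}_{\rm loc}(Q)\cap C^{1,\alpha}(\oQ),\qquad m\in C^{1,\alpha}_{\rm loc}(Q)\cap C^{0,\alpha}(\oQ).
\]
Moreover $m>0$ in $\oQ$, $\into m(t)=1$ for all $t$, the function $u$ solves \eqref{ell}, and $(m,H_p(Du))$ is the unique minimizer of \eqref{var}.

\smallskip
\noindent{\rm(ii)} Suppose that $f'(r)\ge c_0/r$ for $r\ge r_0$, where $c_0,r_0>0$. Then, for $1\le p\le\infty$,
\begin{align}
\|m(t)\|_{L^p(\Omega)}&\le K_0\big(\|m_0\|_{L^p(\Omega)}+\|m_1\|_{L^p(\Omega)}+1\big)&&\forall t\in[0,T],\label{glob}\\
\|m(t)\|_{L^p(\Omega)}&\le K_1\big(t^{-d}+(T-t)^{-d}\big)&&\forall t\in(0,T).\label{loc}
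\end{align}
The constants $K_0,K_1$ depend only on $\Omega,T,\alpha_H,\beta_H,c_0,r_0,\|DV\|_\infty$. In particular they do not depend on $\vep$, $p$ or the marginals.
\end{theorem}

The hypotheses are slightly weaker than in \cite{Po}, where $V\in W^{2,\infty}$ and $H_{ppp}$ is bounded. The model case $H=\frac12|p|^2$, $f=0$ is \cite[Theorem 1.1]{Po}. We do not discuss the further results of that paper on $\R^d$ and on non-quadratic growth.

Let us compare the proof with the earlier ones. Classical solutions have been constructed by Lions' scheme, namely a Bernstein estimate followed by the method of continuity in $C^{2,\alpha}(\oQ)$. Mu\~noz \cite{Mu} developed it on the torus with a terminal cost, Porretta \cite{Po} for \eqref{sys}, and Bocchi and Porretta \cite{BP} on closed manifolds. The Bernstein computation differentiates both the equation and the boundary conditions. For this reason \cite{Po} needs a second order theory at the edges $\{0,T\}\times\partial\Omega$, for the problem and its linearization, together with an approximation of the data and of the domain. It also uses two penalization parameters and a truncation of $f$.

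The new point here is Theorem \ref{grad}, where we bound $u(t,x)-u(s,y)$ directly. Doubling the variables against a concave barrier is the method of Ishii and Lions \cite{IL}; see \cite{AC} for Neumann conditions in convex domains. The obstacle in our setting is the coefficient $\chi(m)$, whose oscillation is not controlled as $m\to0$. Mu\~noz \cite{Mu} dealt with it by proving a lower bound for $m$ at the points where $H(Du)$ is nearly maximal, using the maximum principle for $u_t$. Our barrier has a similar conditional bound built in. Since the equation is never differentiated, the estimate applies to the solutions given by the direct method, and none of the constructions listed above is needed.

For the density we keep the displacement convexity inequality of Gomes and Seneci \cite{GS}, extended to convex domains in \cite{Po}. Bounds in $L^\infty$ were derived from such inequalities by a space-time Moser iteration in \cite{LS}, and by two level set iterations in \cite{Po}. We evaluate the inequality at one maximum point in time and double the exponent, as is done for parabolic equations in \cite{Al,FS}. The reflection across $\partial\Omega$ in the Appendix is also an idea taken from \cite{Po}. Both borrowed steps are proved below. We rely only on Nash's inequality and on standard regularity results for uniformly elliptic equations, which are stated where they are used.

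Section \ref{s:not} fixes the notation. Section \ref{s:grad} bounds $\cD u$ in terms of $\sup m$, and Section \ref{s:dens} bounds $m$. Theorem \ref{main} is proved in Section \ref{s:ex}. The Appendix contains the elliptic regularity.

\section{Notation and preliminaries}\label{s:not}

The hypotheses of Theorem \ref{main} hold throughout, and $d_\Omega$ is the diameter of $\Omega$. Subtracting $H(0)$ from both $H$ and $V$ changes neither \eqref{var} nor \eqref{sys}. So we assume
\[
H(p)=h(|p|),\qquad h(0)=h'(0)=0,\qquad \alpha_H\le h''\le\beta_H .
\]
The lateral boundary condition is equivalent to $Du\cdot\nu=0$. The function $g$ is an increasing $C^2$ diffeomorphism of $(0,\infty)$ onto $\R$. We write
\[
w:=-u_t+H(Du)=g(m)+V .
\]
A \emph{classical} solution has $u\in C^2(Q)\cap C^1(\oQ)$. Then $m=g^{-1}(w-V)$ is continuous and positive in $\oQ$. We call the solution \emph{regular} if in addition $u\in C^2((0,T)\times\oo)$. Multiplied by $g'(m)$, the continuity equation becomes
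\[
(\partial_t-H_p\cdot D)(w-V)=\chi(m)\tr(H_{pp}D^2u).
\]
Inserting $w=-u_t+H(Du)$ gives the equation in \eqref{ell}, which we use in the form
\begin{equation}\label{eq}
\cD^2u\,(1,-H_p)\cdot(1,-H_p)+\chi(m)\tr(H_{pp}D^2u)=DV\cdot H_p .
\end{equation}

We also use the integrand of the dual problem (see \cite{CG}). For $\xi=(\xi_0,p)\in\R\times\R^d$ let
\[
\cF(x,\xi):=G^*(-\xi_0+H(p)-V(x)),\qquad (G^*)'=g^{-1}.
\]
Then $\cF_\xi(x,\cD u)=(-m,mH_p(Du))$, and $\cF_{\xi\xi}=\cA/g'(m)$ is positive definite. By the divergence theorem, a classical solution of the first three lines of \eqref{sys} in $(a,b)\times\Omega$ satisfies
\begin{equation}\label{weak}
\int_a^b\!\!\into\cF_\xi(x,\cD u)\cdot\cD\phi=\into m(a)\phi(a)-\into m(b)\phi(b)
\end{equation}
for every Lipschitz function $\phi$. For all constants $c,c'$, those three lines have the stationary solution
\begin{equation}\label{stat}
u=c'-ct,\qquad m=g^{-1}(c-V).
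\end{equation}

\section{Estimates for the quasilinear elliptic equation}\label{s:grad}

We begin with a comparison principle.

\begin{lemma}\label{comp}
Let $(u,m)$ and $(\tilde u,\tilde m)$ be classical solutions of the first three lines of \eqref{sys} in $(a,b)\times\Omega$. Assume that
\[
\big[\,u(a)\le\tilde u(a)\ \text{ or }\ m(a)\le\tilde m(a)\,\big]\qquad\text{and}\qquad
\big[\,u(b)\le\tilde u(b)\ \text{ or }\ m(b)\ge\tilde m(b)\,\big].
\]
Then $(u-\tilde u)_+$ is constant. In particular, if $u\le\tilde u$ at $t=a$ or at $t=b$, then $u\le\tilde u$ everywhere.
\end{lemma}

\begin{proof}
Subtract the two identities \eqref{weak} with $\phi=(u-\tilde u)_+$. The right-hand side is nonpositive. By strict convexity of $\cF$ in $\xi$, the integrand on the left is positive a.e.\ on the set where $\cD\phi\ne0$. Hence $\cD\phi=0$.
\end{proof}

In the rest of this section $(u,m)$ is a regular solution of \eqref{sys}, and $M\ge1$ is a constant such that
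\begin{equation}\label{M}
w\le M\ \text{ in }\oQ,\qquad |w|,|Dw|\le M\ \text{ at }t=0,T,\qquad |V|,|DV|\le M .
\end{equation}
Since $w=g(m_i)+V$ at the two ends, $M$ is determined by the data and by an upper bound for $m$.

\begin{lemma}\label{osc}
We have $\displaystyle\max_{\oQ}u-\min_{\oQ}u\le B:=3MT+\frac{d_\Omega^2}{2\alpha_HT}$.
\end{lemma}

\begin{proof}
The solutions \eqref{stat} with $c=-M$ have density at most $\min(m_0,m_1)$. Apply Lemma \ref{comp} to the ordered pairs $\big(u,\ \max u(0)+Mt\big)$ and $\big(\min u(T)-M(T-t),\ u\big)$. This gives
\[
\min u(T)-MT\le u\le\max u(0)+MT .
\]
Given $x,y\in\oo$, put $v=(y-x)/T$. Along the segment from $(0,x)$ to $(T,y)$,
\[
u_t+Du\cdot v\ge\frac{\alpha_H}2|Du|^2-M+Du\cdot v\ge-M-\frac{|v|^2}{2\alpha_H}.
\]
Integrating, we get $\max u(0)-\min u(T)\le MT+d_\Omega^2/(2\alpha_HT)$.
\end{proof}

We now come to the main estimate. The idea is that each cone $\rho|x-y|+h(\rho)(t-s)$ solves $\psi_t=H(D\psi)$ away from its axis. Where such a cone touches $u$, the quantity $w$ is therefore bounded, however large the slope $\rho$ is. Taking a lower envelope over $\rho$ keeps this property and makes the barrier strictly concave in $|x-y|$.

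\begin{theorem}\label{grad}
A regular solution of \eqref{sys} satisfying \eqref{M} obeys $\|\cD u\|_\infty\le C$, where $C$ depends only on $M,\Omega,T,\alpha_H,\beta_H,\vep$ and $f$.
\end{theorem}

\begin{proof}
Let $K\ge\max(4M,1/T)$ be a large number. Constants denoted by $C$ do not depend on $K$. The function $k(t):=\frac{2M}K\big(e^{-Kt}+e^{-K(T-t)}\big)$ satisfies
\begin{equation}\label{k}
0<k\le\frac{4M}K\le1,\qquad |k'|\le2M,\qquad k''\le4MK,\qquad k'(T)=-k'(0)>M .
\end{equation}
Put $N:=(12\beta_H+2)M$. For $0\le s\le t\le T$, $x,y\in\oo$ and $K\le\rho\le2K$, define
\[
\Phi:=u(t,x)-u(s,y)-(\rho+k(t))|x-y|-(h(\rho)+N)(t-s)-B\Big(2-\frac\rho K\Big)^2 .
\]
It suffices to prove that $\Phi\le0$ when $K$ exceeds a constant $C$. Indeed, taking $\rho=2K$ and then $t=s$ or $x=y$, we obtain $|Du|\le2K+1$ and $u_t\le h(2K)+N$. Also $u_t=H(Du)-w\ge-M$.

Suppose that $\max\Phi>0$. Consider any maximum point, and write
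\[
r=|x-y|,\qquad \tau=t-s,\qquad P=\rho+k(t)\le3K .
\]
By \eqref{k},
\begin{equation}\label{hP}
0\le h(P)-h(\rho)\le\beta_HP\,k(t)\le12\beta_HM .
\end{equation}

\emph{Step 1 (the slope).} Since $\Phi>0$, we have $(r,\tau)\ne(0,0)$. Lemma \ref{osc} gives $\rho>K$ and $h(\rho)\tau<B$. Moreover $\rho<2K$, since otherwise $\partial_\rho\Phi=-r-h'(\rho)\tau<0$. As $h(\rho)\ge\alpha_HK^2/2$, we conclude that
\begin{equation}\label{Gamma}
\partial_\rho\Phi=0,\qquad 0<\Gamma:=-\partial^2_\rho\Phi=h''(\rho)\tau+\frac{2B}{K^2}\le\frac C{K^2}.
\end{equation}

\emph{Step 2 (the space gradients).} Suppose first that $r>0$, and let $e=(x-y)/r$. We claim that
\begin{equation}\label{Du}
Du(t,x)=Du(s,y)=Pe .
\end{equation}
This is clear at interior points. If $x\in\partial\Omega$, maximality gives $Du(t,x)-Pe=\lambda\nu(x)$ with $\lambda\ge0$. The Neumann condition and the convexity of $\Omega$ give $\lambda=-Pe\cdot\nu(x)\le0$, so $\lambda=0$. The point $y$ is treated in the same way, and \eqref{Du} follows. We have also found that $e\cdot\nu(x)=0$ if $x\in\partial\Omega$, so that $y$ lies on the supporting hyperplane at $x$; and likewise with $x,y$ exchanged. Therefore
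\begin{equation}\label{alt}
\text{either }x,y\in\Omega,\qquad\text{or }x,y\in\partial\Omega\ \text{ and }\ \nu(x)=\nu(y)\perp e .
\end{equation}

If $r=0$, maximality gives $Du(t,x)\cdot\zeta\le P|\zeta|$ and $-Du(s,y)\cdot\zeta\le P|\zeta|$ for all $\zeta$ in the closed tangent cone of $\oo$ at $x$. By the Neumann condition, this cone contains $Du(t,x)$ and $-Du(s,y)$. So in all cases both gradients have length at most $P$.

\smallskip
\emph{Step 3 (we have $r>0$ and $0<s\le t<T$).} If $0=s<t$, then $\partial_s\Phi\le0$, that is, $u_t(0,y)\ge h(\rho)+N$. By Step 2 and \eqref{hP},
\[
w(0,y)\le h(P)-h(\rho)-N\le-2M,
\]
which contradicts \eqref{M}. If $s<t=T$, then $\partial_t\Phi\ge0$ and $k'(T)>0$ give $w(T,x)\le-2M$ in the same way. So every maximum point with $\tau>0$ has $0<s<t<T$.

Suppose that $r=0$, so that $0<\tau<T$. Apply Lemma \ref{comp} to $u(\cdot+\tau,\cdot)$ and $u+{\rm const}$ in $(0,T-\tau)\times\Omega$. It shows that $u(s'+\tau,x')-u(s',x')$ attains its maximum at a point with $s'=0$ or $s'=T-\tau$. This yields a maximum point of $\Phi$ of the kind just excluded. Hence $r>0$.

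By \eqref{Du} we now have
\begin{equation}\label{shift}
(\partial_t+\partial_s)\Phi=w(s,y)-w(t,x)-k'(t)r .
\end{equation}
By \eqref{M} and \eqref{k}, this is positive if $s=t=0$ and negative if $s=t=T$. Both cases contradict maximality. Hence $0<s\le t<T$, and \eqref{shift} vanishes.

\smallskip
\emph{Step 4 (the density at the two points).} Since $t$ can be increased, $u_t(t,x)\le k'(t)r+h(\rho)+N$. Thus
\[
-N-2Md_\Omega\le w(t,x)\le M,\qquad |w(t,x)-w(s,y)|=|k'(t)|r\le2Mr .
\]
So the values of $g(m)=w-V$ at the two points lie in an interval independent of $K$, and they differ by at most $3Mr$. The function $(\chi\circ g^{-1})^{1/2}$ belongs to $C^1(\R)$. Therefore $a_1:=\chi(m(t,x))^{1/2}$ and $a_2:=\chi(m(s,y))^{1/2}$ satisfy
\begin{equation}\label{a}
|a_1-a_2|\le Cr,\qquad a_1^2,a_2^2\ge\vep .
\end{equation}

\emph{Step 5 (second order conditions).} Consider the function $(\sigma,x',y',\rho')\mapsto\Phi(t+\sigma,x',s+\sigma,y',\rho')$. It is $C^2$ near its maximum point $(0,x,y,\rho)$, and its gradient vanishes there by Steps 1--3. Its Hessian is thus nonpositive on the closed tangent cone of its domain and, being a quadratic form, also on the opposite cone. By \eqref{alt}, this covers every direction $(\dot\sigma,\dot x,\dot y,\dot\rho)$ if $x,y\in\Omega$, and every direction with $(\dot x\cdot\nu)(\dot y\cdot\nu)\ge0$ otherwise. In both cases the four directions below are allowed.

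Let $X=\cD^2u(t,x)$, $Y=\cD^2u(s,y)$ and $\omega=(1,-h'(P)e)$. Let $\zeta$ be any unit vector orthogonal to $e$. Writing $X_{\omega\omega}=X\omega\cdot\omega$, and similarly for spatial directions, we find
\[
\begin{array}{ll}
\text{direction }(1,-h'(P)e,-h'(P)e,0):&X_{\omega\omega}-Y_{\omega\omega}\le k''(t)\,r,\\[3pt]
\text{direction }(0,a_1\zeta,a_2\zeta,0):&a_1^2X_{\zeta\zeta}-a_2^2Y_{\zeta\zeta}\le P(a_1-a_2)^2/r,\\[3pt]
\text{direction }(0,e,0,-1/\Gamma):&X_{ee}\le-1/\Gamma,\\[3pt]
\text{direction }(0,0,-e,-1/\Gamma):&-Y_{ee}\le-1/\Gamma .
\end{array}
\]
In the last two lines, the product $-\rho|x-y|$ contributes $2/\Gamma$ to the Hessian, and $\partial_\rho^2\Phi$ contributes $-1/\Gamma$.

By \eqref{Du}, at both points $(1,-H_p)=\omega$, and $H_{pp}$ has the eigenvalue $h''(P)$ on $e$ and $h'(P)/P$ on $e^\perp$. Subtract equation \eqref{eq} at $(s,y)$ from the same equation at $(t,x)$, and let $\zeta$ run over an orthonormal basis of $e^\perp$. We obtain
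\[
h'(P)\,e\cdot(DV(x)-DV(y))\le k''(t)\,r+(d-1)\,h'(P)\frac{(a_1-a_2)^2}r-\frac{(a_1^2+a_2^2)\,h''(P)}\Gamma .
\]
Since $h'(P)\le3\beta_HK$ and $r\le d_\Omega$, \eqref{k} and \eqref{a} give $2\vep\alpha_H/\Gamma\le CK$. By \eqref{Gamma}, this means $K^2\le CK$, which is false for $K>C$.
\end{proof}

\section{Displacement convexity and bounds on the density}\label{s:dens}

The next inequality is due to \cite{GS,Po}. We arrange the proof so that only two derivatives of $u$ appear.

\begin{lemma}\label{disp}
Let $(u,m)$ be a regular solution of \eqref{sys}. Let $U\in C^2([0,\infty))$ be such that $rU''(r)$ is nondecreasing. Then, in $(0,T)$,
\[
\frac{d^2}{dt^2}\into U(m)\ge\into mU''(m)\,H_{pp}(Du)Dm\cdot D(g(m)+V).
\]
\end{lemma}

\begin{proof}
Let $\Pi(r)=\int_0^rsU''(s)\,ds$, so that $0\le\Pi(r)\le r\Pi'(r)$. The functions $\pi=\Pi(m)$ and $b=-H_p(Du)$ are $C^1$ in $(0,T)\times\oo$, and $b\cdot\nu=0$ on $\partial\Omega$. The continuity equation and the identity $Dw=-Du_t+D^2u\,H_p$ give
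\begin{equation}\label{euler}
\pi_t=-b\cdot D\pi-m\Pi'(m)\dive b,\qquad b_t=H_{pp}Dw-(b\cdot D)b,
\end{equation}
as well as $\frac d{dt}\into U(m)=\into D\pi\cdot b$. The function
\[
(t,s)\mapsto\into D\pi(t)\cdot b(s)=-\into\pi(t)\dive b(s)
\]
is $C^1$: use the first expression to differentiate in $s$, and the second to differentiate in $t$. Hence, by \eqref{euler},
\[
\frac{d^2}{dt^2}\into U(m)=\into\big[D\pi\cdot b_t-\pi_t\dive b\big]
=\into\big[D\pi\cdot H_{pp}Dw+m\Pi'(m)(\dive b)^2-D\pi\cdot Z\big],
\]
where $Z=(b\cdot D)b-b\dive b$. For any $C^2$ field $b$ one has $\dive Z=\tr((Db)^2)-(\dive b)^2$, and so
\[
\into D\pi\cdot Z=\int_{\partial\Omega}\pi\,Z\cdot\nu+\into\pi\big[(\dive b)^2-\tr((Db)^2)\big].
\]
This identity extends by density to all $b\in C^1(\oo)$. Our field is tangent to $\partial\Omega$, so $Z\cdot\nu=-D\nu\,b\cdot b\le0$ by convexity. Also $\tr((Db)^2)\ge0$, since $Db=-H_{pp}D^2u$ is similar to a symmetric matrix. Thus $\into D\pi\cdot Z\le\into\pi(\dive b)^2\le\into m\Pi'(m)(\dive b)^2$, and the lemma follows.
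\end{proof}

We will use Nash's inequality \cite{Na}, which in a bounded Lipschitz domain takes the form
\begin{equation}\label{nash}
\|z\|_{L^2}^{2+4/d}\le C_\Omega\|z\|_{H^1}^2\|z\|_{L^1}^{4/d}\qquad\forall z\in H^1(\Omega).
\end{equation}

\begin{proposition}\label{dens}
Assume that $\chi(r)\ge c_0>0$ for $r\ge r_0>0$. Then every regular solution of \eqref{sys} satisfies \eqref{glob} and \eqref{loc}, with constants depending only on $\Omega,T,\alpha_H,\beta_H,c_0,r_0,\|DV\|_\infty$.
\end{proposition}

\begin{proof}
Constants $C\ge1$ depend only on the listed quantities, and $\langle\cdot\rangle$ denotes the mean over $\Omega$. Put $R=r_0+1$ and
\[
N_p(t):=\big\langle\max(m(t),R)^p\big\rangle^{1/p},\qquad p>0 .
\]
Then $N_p\ge R$, $N_p$ is nondecreasing in $p$, and $N_1\le C$ by conservation of mass.

\smallskip
\emph{Step 1 (from $p/2$ to $p$).} Fix a continuous nondecreasing function $\zeta$, equal to $0$ on $[0,r_0]$ and to $1$ on $[R,\infty)$. For $p>1$, define $U$ by $U(0)=U'(0)=0$ and $U''(r)=p(p-1)r^{p-2}\zeta(r)$. Integrating twice gives $U(r)\le r^p\le U(r)+pR^{p-1}r$. Therefore
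\begin{equation}\label{equiv}
\vfi_p(t):=\big\langle U(m)+pR^{p-1}m+R^p\big\rangle\qquad\text{satisfies}\qquad N_p^p\le\vfi_p\le Cp\,N_p^p .
\end{equation}
The last two terms in $\vfi_p$ are constant in time. Let $z=\max(m,R)^{p/2}$. By Lemma \ref{disp} and Young's inequality,
\[
\frac{\vfi_p''}{p(p-1)}\ge\Big\langle m^{p-2}\zeta(m)\Big(\frac{c_0\alpha_H}2|Dm|^2-Cm^2\Big)\Big\rangle
\ge\frac{2c_0\alpha_H}{p^2}\langle|Dz|^2\rangle-C\langle z^2\rangle .
\]
Note that $\langle z^2\rangle=N_p^p$ and $\langle z\rangle^2=N_{p/2}^p$. Suppose that $\vfi_p''\le p(p-1)\lambda^2\vfi_p$ at some time, with $\lambda\ge1$. At that time $\|z\|_{H^1}^2\le Cp^3\lambda^2\|z\|_{L^2}^2$, so \eqref{nash} gives $\|z\|_{L^2}^2\le C(p^3\lambda^2)^{d/2}\|z\|_{L^1}^2$. With $\kappa=1+3d/2$, we have proved that
\begin{equation}\label{key}
\vfi_p''(t)\le p(p-1)\lambda^2\vfi_p(t),\quad\lambda\ge1\qquad\Longrightarrow\qquad\vfi_p(t)\le Cp^\kappa\lambda^dN_{p/2}(t)^p .
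\end{equation}
To iterate this, we note that
\begin{equation}\label{prod}
\prod_{j\ge0}(Cp_j^\kappa)^{1/p_j}\le\prod_{j\ge0}\big(C2^{\kappa(j+1)}\big)^{2^{-j}}<\infty\qquad\text{whenever }p_j=2^jp_0,\ \ 1<p_0\le2 .
\end{equation}

\emph{Step 2 (global bound).} Let $S_p=\max_{[0,T]}N_p$, and consider a maximum point of $\vfi_p$. If it is an endpoint we use \eqref{equiv}; otherwise we use \eqref{key} with $\lambda=1$. In both cases
\[
S_p\le(Cp^\kappa)^{1/p}\max\{N_p(0),N_p(T),S_{p/2}\}\qquad(p>1).
\]
We halve the exponent until it is at most $1$. By \eqref{prod} and monotonicity in $p$, we get
\[
S_p\le C\max\{N_p(0),N_p(T),S_1\}.
\]
This proves \eqref{glob} for $1<p<\infty$. The case $p=1$ is trivial, and $p=\infty$ follows in the limit.

\smallskip
\emph{Step 3 (local bound).} Let $\eta(t)=t(T-t)/T^2$ and $E_p=\max_{[0,T]}\eta^{d(p-1)}N_p^p$, so that $E_1=S_1\le C$. For $p\ge2$ and $n=d(p-1)$, the function $\eta^n\vfi_p$ attains its maximum in $(0,T)$. At that point a multiple of $\eta^{-n}$ touches $\vfi_p$ from above, so
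\[
\frac{\vfi_p''}{\vfi_p}\le\frac{(\eta^{-n})''}{\eta^{-n}}\le\frac{n(n+2)}{T^2\eta^2}\le\frac{Cp(p-1)}{\eta^2}.
\]
We apply \eqref{key} with $\lambda=C/\eta$. Since $n-d=2d(p/2-1)$, we obtain $E_p\le Cp^\kappa E_{p/2}^2$. By \eqref{prod}, $E_p^{1/p}\le C$ for all $p=2^j$. Letting $j\to\infty$ gives $\|m(t)\|_\infty\le C\eta(t)^{-d}$, which implies \eqref{loc} for every $p$.
\end{proof}

\section{Existence and proof of the main result}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1 (a priori bound).} Choose $c$ so that $\bar m=g^{-1}(c-V)$ has unit mass. Set
\[
m_i^\lambda=(1-\lambda)\bar m+\lambda m_i,\qquad i=0,1,\quad\lambda\in[0,1].
\]
These probability densities are Lipschitz, bounded and bounded away from zero, uniformly in $\lambda$. Proposition \ref{dens} always applies with $c_0=\vep$, $r_0=1$. So every regular solution with marginals $m_0^\lambda,m_1^\lambda$ satisfies \eqref{M} with the same $M$. By Theorem \ref{grad}, there is $\Lambda$, independent of $\lambda$, such that all these solutions satisfy
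\begin{equation}\label{apriori}
\|\cD u\|_\infty\le\Lambda .
\end{equation}

\emph{Step 2 (a uniformly convex problem).} Let $R=\Lambda+1$. Take a smooth function $\zeta$, equal to $1$ on $[0,2R]$ and to $0$ on $[3R,\infty)$. Take a smooth convex function $\sigma$, with $\sigma=0$ on $[0,R]$ and $\sigma''=1$ on $[3R/2,\infty)$. The Hessian of $\sigma(|\xi|)$ is bounded and nonnegative, and it is at least $\frac14I$ for $|\xi|\ge2R$. Hence, for a large constant $n$, the integrand
\begin{equation}\label{trunc}
\tilde\cF(x,\xi):=\zeta(|\xi|)\cF(x,\xi)+n\,\sigma(|\xi|)
\end{equation}
has a bounded and uniformly positive Hessian in $\xi$. It coincides with $\cF$ for $|\xi|\le R$. Let $u_\lambda$ be the unique minimizer of
\[
\int_Q\tilde\cF(x,\cD u)+\into u(T)m_1^\lambda-\into u(0)m_0^\lambda
\]
among the functions in $H^1(Q)$ with zero mean. The functional is invariant under the addition of constants, so $u_\lambda$ is characterized by
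\begin{equation}\label{EL}
\int_Q\tilde\cF_\xi(x,\cD u_\lambda)\cdot\cD\phi=\into m_0^\lambda\,\phi(0)-\into m_1^\lambda\,\phi(T)\qquad\forall\phi\in H^1(Q).
\end{equation}
Subtract two such equations and test with $u_\lambda-u_{\lambda'}$. The trace and Poincar\'e inequalities give $\|u_\lambda-u_{\lambda'}\|_{H^1}\le C|\lambda-\lambda'|$. By Proposition \ref{C1a}, the family $u_\lambda$ is bounded in $C^{1,\alpha}(\oQ)$, and we may take $\alpha<\gamma$. So $\lambda\mapsto u_\lambda$ is continuous with values in $C^1(\oQ)$.

\smallskip
\emph{Step 3 (the truncation is inactive).} Suppose that $\|\cD u_\lambda\|_\infty\le\Lambda+1$. Then \eqref{EL} holds with $\cF$ in place of $\tilde\cF$. By Proposition \ref{C2a}, $u_\lambda$ gives a regular solution, and so it satisfies \eqref{apriori}. The continuous function $\lambda\mapsto\|\cD u_\lambda\|_\infty$ therefore takes no value in $(\Lambda,\Lambda+1]$.

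For $\lambda=0$, the stationary solution \eqref{stat} is regular. It satisfies \eqref{apriori}, hence \eqref{EL}, so it equals $u_0$ up to a constant. Thus $\|\cD u_0\|_\infty\le\Lambda$, and consequently $\|\cD u_1\|_\infty\le\Lambda$. It follows that
\[
u=u_1-\into u_1(T)m_1,\qquad m=g^{-1}(-u_t+H(Du)-V)
\]
is a regular solution of \eqref{sys} and \eqref{ell}. It has the stated H\"older regularity, and $m>0$ in $\oQ$. Taking $\phi=1$ in \eqref{weak} gives $\into m(t)=1$.

\smallskip
\emph{Step 4 (uniqueness and minimality).} Let $(\tilde u,\tilde m)$ be another classical solution. Lemma \ref{comp}, applied to $u$ and $\tilde u-c'$ with $c'$ large, shows that $u-\tilde u$ is constant. Hence $m=\tilde m$, and the normalization gives $u=\tilde u$.

Let $(\mu,v)$ be a competitor in \eqref{var}. This means that $\mu\ge0$, that $\mu(1+|v|^2)\in L^1(Q)$, and that
\[
\int_Q\mu(-\phi_t+v\cdot D\phi)=\into m_0\phi(0)-\into m_1\phi(T)\qquad\forall\phi\in C^1(\oQ).
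\]
(Measures with a singular part have infinite cost, because $G$ is superlinear.) By convexity, $L(v)\ge v\cdot Du-H(Du)$ and $G(\mu)\ge G(m)+g(m)(\mu-m)$. Hence
\[
\mu L(v)+G(\mu)+V\mu\ge\mu(-u_t+v\cdot Du)+G(m)-mg(m).
\]
Taking $\phi=u$, we see that the integral of the right-hand side does not depend on the competitor. Equality holds exactly when $\mu=m$ and $v=H_p(Du)$. This completes the proof of (i).

Under the assumption of (ii), $\chi(r)\ge c_0$ for $r\ge r_0$, whatever the value of $\vep$. So (ii) follows from Proposition \ref{dens}.
\end{proof}

\section{Appendix: regularity for uniformly elliptic problems}

We use three classical results. The first is the H\"older gradient estimate for conormal problems \cite[Theorem 2]{Li}, in its local form at a flat boundary, combined with the local boundedness of weak solutions (see \cite[Chapters 4 and 10]{LU}). The other two are the linear Schauder results \cite[Theorems 8.32 and 6.31]{GT}. Below, $B_\delta$ is a ball of radius $\delta$ in $\R^d$.

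\begin{itemize}
\item[(R1)] Let $\mathbf a(y,\xi)$ be $C^1$ in $\xi\in\R^{d+1}$, with $\mathbf a_\xi$ bounded and uniformly positive definite. Assume that $|\mathbf a(y,0)|\le C$ and $|\mathbf a(y,\xi)-\mathbf a(y',\xi)|\le C(1+|\xi|)|y-y'|$. Let $\psi_0,\psi_1$ be Lipschitz. Suppose that $v\in H^1((0,T)\times B_\delta)$ satisfies
\[
\int_0^T\!\!\int_{B_\delta}\mathbf a(y,\cD v)\cdot\cD\phi=\int_{B_\delta}\big[\psi_0\phi(0)-\psi_1\phi(T)\big]\qquad\forall\phi\in C^1_c([0,T]\times B_\delta).
\]
Then $v\in C^{1,\alpha}([0,T]\times\overline B_{\delta/2})$. The exponent $\alpha>0$ and the norm are controlled by $d,\delta,T$, the structure constants, $\|\psi_i\|_{W^{1,\infty}}$ and $\|v\|_{H^1}$.

\item[(R2)] Let $v\in C^{1,\alpha}$ be a weak solution of $\dive(a\,\cD v+F)=0$ in an open subset of $\R^{d+1}$, with $a$ uniformly elliptic and $a,F\in C^{0,\alpha}$. On each compact subset, the $C^{1,\alpha}$ norm of $v$ is bounded in terms of $\sup|v|$, the ellipticity and the $C^{0,\alpha}$ norms of $a$ and $F$.

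\item[(R3)] Let $\mathcal O$ be a bounded $C^{2,\alpha}$ domain with outer normal $n$, and let $a\in C^{0,\alpha}(\overline{\mathcal O})$ be uniformly elliptic. For $F\in C^{0,\alpha}(\overline{\mathcal O})$ and $\psi\in C^{1,\alpha}(\partial\mathcal O)$, the problem $\tr(a\,\cD^2v)=F$ in $\mathcal O$, $\partial_nv+v=\psi$ on $\partial\mathcal O$, has a solution in $C^{2,\alpha}(\overline{\mathcal O})$.
\end{itemize}

\begin{proposition}\label{C1a}
The solutions $u_\lambda$ of \eqref{EL} are bounded in $C^{1,\alpha}(\oQ)$ for some $\alpha>0$, uniformly in $\lambda\in[0,1]$.
\end{proposition}

\begin{proof}
They are bounded in $H^1(Q)$, and (R1) applies directly away from $\partial\Omega$. Near a point of $\partial\Omega$ we reflect in normal coordinates, as in \cite{Po}. Let $y'\mapsto\bar x(y')$ be a $C^3$ chart of $\partial\Omega$, and put
\[
\Xi(y',y_d)=\bar x(y')-y_d\,\nu(\bar x(y')).
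\]
This is a local $C^2$ diffeomorphism, and $\Omega$ corresponds to $y_d>0$. The function $v(t,y)=u_\lambda(t,\Xi(y))$ satisfies the analogue of \eqref{EL}, with data $\psi_i=|\det D\Xi|\,m_i^\lambda\circ\Xi$ and integrand
\[
\mathcal G(y,\xi_0,p)=|\det D\Xi(y)|\;\tilde\cF\big(\Xi(y),\xi_0,D\Xi(y)^{-\top}p\big).
\]
The test functions need not vanish on $\{y_d=0\}$.

The last column of $D\Xi$ is orthogonal to the others, so $|D\Xi^{-\top}p|$ is even in $p_d$. By \eqref{trunc}, $\tilde\cF$ depends on $p$ only through $|p|$. Hence $\mathcal G$ is even in $p_d$. Extend $v$, $\psi_i$ and $\mathcal G(\cdot,\xi)$ evenly in $y_d$. By the symmetry in $p_d$, the weak formulation also holds on the side $y_d<0$. Adding the two sides, it holds in a full cylinder $(0,T)\times B_\delta$. Even extension preserves Lipschitz bounds in $y$, so (R1) applies with $\mathbf a=\mathcal G_\xi$. A finite covering of $\oo$ concludes the proof.
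\end{proof}

\begin{proposition}\label{C2a}
Let $0<\alpha<\gamma$, and let $u\in C^{1,\alpha}(\oQ)$ satisfy \eqref{EL} with $\cF$ in place of $\tilde\cF$. Then $u\in C^{2,\alpha}_{\rm loc}((0,T)\times\oo)$. Together with $m=g^{-1}(-u_t+H(Du)-V)$, it is a regular solution of \eqref{sys} with marginals $m_0^\lambda,m_1^\lambda$.
\end{proposition}

\begin{proof}
The map $\cF_\xi$ is locally $C^{1,\gamma}$ in $(x,\xi)$. So the difference quotients of $u$ are bounded and solve equations as in (R2), with coefficients bounded in $C^{0,\alpha\gamma}$. Hence $u\in C^2(Q)$. The field $(-m,mH_p(Du))$ is then $C^1$ and divergence free in $Q$, and it is continuous in $\oQ$. Integrating by parts in the weak formulation gives the boundary conditions in \eqref{sys}. Thus $(u,m)$ is a classical solution, and $u$ solves \eqref{ell}.

We now regard \eqref{ell} as a linear equation, in which $\cA$ and $DV\cdot H_p(Du)$ belong to $C^{0,\alpha'}(\oQ)$ with $\alpha'=\alpha\gamma$. Let $\zeta\in C_c^\infty(0,T)$. By rounding off the edges of $Q$, choose a $C^3$ domain $\mathcal O\subset Q$ which coincides with $Q$ for $t$ near the support of $\zeta$. The function $z=\zeta u$ satisfies $\tr(\cA\,\cD^2z)\in C^{0,\alpha'}(\overline{\mathcal O})$ and $\partial_nz=0$ on $\partial\mathcal O$. By (R3), there is $v\in C^{2,\alpha'}(\overline{\mathcal O})$ such that
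\[
\tr(\cA\,\cD^2v)=\tr(\cA\,\cD^2z)\ \text{ in }\mathcal O,\qquad \partial_nv+v=z\ \text{ on }\partial\mathcal O .
\]
The maximum principle, applied to $v-z\in C^2(\mathcal O)\cap C^1(\overline{\mathcal O})$, gives $v=z$. Hence $u\in C^{2,\alpha'}_{\rm loc}((0,T)\times\oo)$.

In particular $\cD u$ is locally Lipschitz in $(0,T)\times\oo$, so the coefficients are locally $C^{0,\gamma}$ there. Choosing $\overline{\mathcal O}$ away from $t=0,T$, we repeat the argument with $\alpha'=\alpha$.
\end{proof}

\end{document}
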